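\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\jx}{\langle x\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\rho}{\varrho}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title{A Counterexample to the Runge--Gross Theorem\\ for Smooth Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Abstract.} We show that the time-dependent density of a quantum system does not determine the external potential, even if all data are smooth. For two non-interacting electrons in $\R^3$ we construct an initial state with everywhere positive density and a continuum of potentials, smooth in time and of Schwartz class in space, which all produce the same density. Thus analyticity in time cannot be dropped from the Runge--Gross theorem. The proof realizes the time derivative as a normal operator in two exponentially weighted Hilbert spaces whose weights are separated by an unstable eigenvalue.
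\end{abstract}

{\footnotesize\noindent\textbf{Mathematics subject classification 2020:} 35Q41 (Time-dependent Schr\"odinger equations); 35R30 (Inverse problems); 35A02 (Uniqueness and non-uniqueness); 34G20 (Nonlinear equations in abstract spaces); 81V70 (Many-body theory)\par}

\tableofcontents

\section{Introduction}

The Schr\"odinger equation
\begin{equation}\label{eq:NB}
\ii\partial_t\Psi=\sum_{j=1}^N\big(-\Delta_{x_j}+v(t,x_j)\big)\Psi+\sum_{j<k}v_{\mathrm{int}}(x_j-x_k)\Psi
\end{equation}
describes $N$ electrons in $\R^3$ under the influence of an external potential $v$. Time-dependent density functional theory replaces the wave function $\Psi$ by its \emph{density}
\[
n(t,x)=N\sum_{\text{spins}}\int|\Psi(t,x,x_2,\dots,x_N)|^2\,dx_2\cdots dx_N .
\]
The theory rests on the assertion of Runge and Gross \cite{RG} that, for a fixed initial state, $n$ determines $v$ up to an additive function of $t$. Their argument compares Taylor coefficients. In rigorous form it reads as follows.

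\begin{thm}[{\cite[Theorem 3]{FLLS}}]\label{thm:FLLS}
Let $v_{\mathrm{int}},v_1,v_2$ be smooth and bounded together with all derivatives. Let the initial state belong to $H^\infty=\bigcap_kH^k$, and let its density vanish only on a null set. If $v_1$ and $v_2$ produce the same density on $[0,T)$, then $\partial_t^k\nabla(v_1-v_2)(0,\cdot)=0$ for all $k$. If in addition $v_1-v_2$ is analytic in $t$, then it does not depend on $x$.
\end{thm}

Whether the conclusion survives without analyticity is a long-standing question, see the discussion in \cite{FLLS}. The closest earlier results are
\begin{itemize}
\item the fixed point argument of Ruggenthaler and van Leeuwen \cite{RvL}, which uses an exponentially weighted norm and yields uniqueness provided that a certain response operator is bounded,
\item the theorems of Lauritsen, Lewin and Oldenburg, who prove short-time existence and uniqueness of the potential on the torus for strictly positive densities which are analytic in space \cite{LLO1,LLO2} or of sufficient Sobolev regularity \cite{LLO3},
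\item the work of Canc\`es and Duez \cite{CD} on the Hubbard dimer, a lattice model with two sites, in which uniqueness of the effective potential is lost at singular times.
\end{itemize}

In this paper we answer the question in the negative.

\begin{thm}\label{thm:main}
Let $N=2$ and $v_{\mathrm{int}}=0$. There are $T>0$, a normalized Slater determinant $\Psi_0\in H^\infty$ and real, radial potentials
\[
V_\tau\in C^\infty\big([-T,T];\mathcal S(\R^3)\big),\qquad \tau\in[-1,1],
\]
with $V_0=0$ and $V_\tau(t,\cdot)=0$ for $t\le0$, such that the following holds.
\begin{enumerate}[(a)]
\item The solutions of \eqref{eq:NB} with $v=V_\tau$ and $\Psi(-T)=\Psi_0$ all have the same density $n$ on $[-T,T]\times\R^3$.
\item We have $n(t,x)>0$ for all $(t,x)\ne(0,0)$.
\item If $\tau\ne\tau'$ and $0<\epsilon\le T$, then $\nabla(V_\tau-V_{\tau'})$ does not vanish identically on $(0,\epsilon)\times\R^3$.
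\end{enumerate}
\end{thm}

All hypotheses of Theorem \ref{thm:FLLS} except analyticity are satisfied, both with initial time $-T$ and with initial time $0$. Since $v_{\mathrm{int}}=0$ is the Kohn--Sham system, a density need not determine its Kohn--Sham potential. We do not treat non-zero interactions. To our knowledge, no counterexample with smooth bounded potentials was known in the continuum.

Our approach is based on the Hilbert space theory of Kalauch, Picard, Siegmund, Trostorff and Waurick \cite{KPSTW}. There the time derivative is a normal operator in the space $H_{\rho,0}$ of functions on the whole real line which are square-integrable with weight $e^{-2\rho s}$. For large $\rho$, equations are solved by contraction, and the solution operators are causal. We use this theory for two weights at once. To see the idea, consider the scalar equation
\[
\dot Z(t)=\omega t^{-2}Z(t),\qquad \omega>0 .
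\]
It has the smooth solutions $\tau e^{-\omega/t}$, all of whose Taylor coefficients at $t=0$ vanish. In the time $s=-1/t$ they become $\tau e^{\omega s}$. Near $s=-\infty$ these functions belong to $H_{\rho,0}$ for $\rho<\omega$, whereas for $\rho>\omega$ only the zero solution does. We shall arrange that the equation for two orbitals with prescribed density behaves in the same way. One orbital will have a density which tends to zero at the origin as $t\downarrow0$. The other will focus there with comparable amplitude and with wavelength of order $t$.

Deriving non-uniqueness from an unstable eigenvalue in rescaled variables is the strategy of Jia and \v Sver\'ak \cite{JS}, Vishik \cite{Vis} and Albritton, Bru\'e and Colombo \cite{ABC} in fluid mechanics. Our instability is a localized quantum analogue of the two-stream instability, cf.\ \cite{HN}.

The paper is organized as follows. Section \ref{sec:time} contains the abstract result on two weights and a smoothing estimate. In Section \ref{sec:frame} we reduce the condition of equal densities to a semilinear equation. Section \ref{sec:unstable} exhibits a stationary state for which this equation is linearly unstable. In Section \ref{sec:ref} we construct a smooth solution of finite mass which, after rescaling, approaches that state as $t\downarrow0$. Theorem \ref{thm:main} is proved in Section \ref{sec:non}.

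We write $r=|x|$ and $\jx=(1+r^2)^{1/2}$. A radial vector field $Z(r)x/r$ is identified with its profile $Z$, on which $\Delta$ acts as $\partial_r^2+\frac2r\partial_r-\frac2{r^2}$. By $X$ we denote the radial fields in $L^2(\R^3;\C^3)$, regarded as a \emph{real} Hilbert space. The space $\Sigma^k$ is given by the norm $\|Z\|_k=\sum_{|\alpha|+|\beta|\le k}\|x^\alpha\partial^\beta Z\|_{L^2}$. The class $S^m$ consists of the functions with $|\partial^\alpha g|\le C_\alpha\jx^{m-|\alpha|}$ for all $\alpha$. Solutions of evolution equations are understood in the mild sense.

\section{The Time Derivative and Two Weights}\label{sec:time}

We first recall what we need from \cite[Section 2]{KPSTW}.

\begin{defn}
For $\rho>0$ let $H_{\rho,0}$ be the space of functions $u:\R\to X$ with
\[
|u|_\rho^2:=\int_\R\|u(s)\|^2e^{-2\rho s}\,ds<\infty ,
\]
and let $\partial_{0,\rho}$ be the derivative in this space. A linear operator in $H_{\rho,0}$ is \emph{causal} if, for every $s_1$, it preserves the property of vanishing on $(-\infty,s_1)$.
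\end{defn}

After complexification, the Fourier--Laplace transform turns $\partial_{0,\rho}$ unitarily into multiplication by $\lambda\in\rho+\ii\R$. Hence an operator-valued function $M$ which is continuous and bounded on this line defines an operator $M(\partial_{0,\rho})$ of norm at most $\sup\|M\|$. This operator is causal if $M$ is bounded and analytic on a half-plane $\Re\lambda>\rho_0$ with $0<\rho_0<\rho$ \cite[Corollary 2.5, Theorem 2.13]{KPSTW}. The following result is a version of the Lyapunov--Perron argument in this setting.

\begin{thm}\label{thm:weights}
Let $L$ generate a $C_0$-group on $X$. Assume that each half-plane $\Re\lambda\ge\delta>0$ contains only finitely many spectral points of $L$, that these are eigenvalues, and that the resolvent is bounded in this half-plane for large $|\lambda|$. Assume further that $\omega:=\sup\Re\sigma(L)>0$. Fix $\rho_-\in(\frac78\omega,\omega)$ such that $\rho_-+\ii\R$ contains no spectrum, and put $\rho_+=\frac32\omega$.

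Let $B(s)$ be a strongly continuous family of bounded operators with $\|B(s)\|\to0$ as $s\to-\infty$. Then there is $s_0$ such that, with $B_0=1_{(-\infty,s_0)}B$, the following holds.
\begin{enumerate}[(a)]
\item The operator $\partial_{0,\rho_+}-L-B_0$ has a bounded causal inverse in $H_{\rho_+,0}$.
\item The equation $Y'=(L+B)Y$ has a solution on $(-\infty,s_0)$ with $1_{(-\infty,s_0)}Y\in H_{\rho_-,0}$ and $1_{(-\infty,s_1)}Y\notin H_{\rho_+,0}$ for every $s_1\le s_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $C$ bound $(\lambda-L)^{-1}$ on the lines $\Re\lambda=\rho_\pm$. Then $\|(\partial_{0,\rho_\pm}-L)^{-1}\|\le C$, and the inverse is causal for $\rho_+$. Choose $s_0$ with $\|B(s)\|\le1/(3C)$ for $s<s_0$. By the contraction mapping theorem, $\partial_{0,\rho_\pm}-L-B_0$ has an inverse of norm at most $3C/2$. For $\rho_+$ it is a Neumann series of causal operators, which proves (a).

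Let $\lambda$ be an eigenvalue with $\Re\lambda=\omega$, and let $Y_\lambda$ be an eigenvector with non-zero real part. Put $Y_0(s)=\Re(e^{\lambda s}Y_\lambda)$. Since $\omega>\rho_-$, we have $1_{(-\infty,s_0)}Y_0\in H_{\rho_-,0}$. Define
\[
R=(\partial_{0,\rho_-}-L-B_0)^{-1}B_0Y_0,\qquad Y=Y_0+R .
\]
Then $Y'=(L+B)Y$ on $(-\infty,s_0)$, and $|R|_{\rho_-}\le\frac12|1_{(-\infty,s_0)}Y_0|_{\rho_-}$. In particular, $Y\ne0$ on $(-\infty,s_0)$.

Suppose that $1_{(-\infty,s_1)}Y\in H_{\rho_+,0}$. Take a smooth $\zeta$ with $\zeta=1$ on $(-\infty,s_1-1]$ and $\zeta=0$ on $[s_1,\infty)$. Then $(\partial_{0,\rho_+}-L-B_0)(\zeta Y)=\zeta'Y$. By causality $Y$ vanishes on $(-\infty,s_1-1)$, and hence on $(-\infty,s_0)$. This is a contradiction.
\end{proof}

We shall also use the classical resolvent estimate \cite[Appendix A]{Agm}
\begin{equation}\label{eq:agmon}
\big\|\jx^{-1}\partial^\alpha(\Delta+z)^{-1}\jx^{-1}\big\|_{L^2\to L^2}\le C|z|^{(|\alpha|-1)/2}\qquad(|\alpha|\le1,\ z\in\C\setminus\R,\ |z|\ge1).
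\end{equation}
It implies the following form of the local smoothing effect, cf.\ \cite{KPV}.

\begin{lem}\label{lem:duhamel}
Let $\mathcal GG(t)=-\ii\int_0^te^{\ii(t-t')\Delta}G(t')\,dt'$. For $|t|\le1$ the operators $e^{\ii t\Delta}$ are equicontinuous on each $\Sigma^k$ and on each $S^m$. For $0<t\le1$ we have
\[
\|\mathcal GG(t)\|_k\le C_k\int_0^t\|G\|_k\,dt',\qquad
\|\jx^{-1}\mathcal GG\|_{L^2(0,t;\Sigma^{k+1})}\le C_k\|\jx G\|_{L^2(0,t;\Sigma^k)} .
\]
\end{lem}

\begin{proof}
The operators $\nabla$ and $x+2\ii t\nabla$ commute with $\ii\partial_t+\Delta$. For $|t|\le1$, their products of length at most $k$ define a norm which is uniformly equivalent to $\|\cdot\|_k$. This gives the assertion on $\Sigma^k$ and the first inequality, and it reduces the second one to $k=0$.

In that case only $\jx^{-1}\nabla\mathcal GG$ remains to be estimated. Extend $G|_{(0,t)}$ by zero. We have $\mathcal G=(\ii\partial_{0,1}+\Delta)^{-1}$, so the bound follows from \eqref{eq:agmon} and the functional calculus.

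For $g\in S^m$, expand $e^{\ii t\Delta}g$ in $t$ to order $M$. The remainder is an integral of $e^{\ii t'\Delta}\Delta^Mg$, and $\Delta^Mg$ lies in any prescribed $\Sigma^k$ if $M$ is large.
\end{proof}

\section{Orbitals with Prescribed Density}\label{sec:frame}

We consider a pair $\phi=(\phi_1,\phi_2)$ of radial orbitals solving
\begin{equation}\label{eq:one}
\ii\phi_t+\Delta\phi=v\phi
\end{equation}
with a real, radial potential $v$. We describe $\phi$ by a moving frame. This is an adaptation of the Hasimoto transform for radial Schr\"odinger maps \cite{Has,CSU}.

\begin{defn}\label{def:frame}
Let $\phi$ be a smooth, radial, $\C^2$-valued function without zeros. Put
\[
n=|\phi|^2,\qquad b=\bar\phi\cdot\phi_r/n,\qquad\sigma=1+r\Re b .
\]
Choose a smooth radial function $\chi$ with $|\chi|^2=n$ and $\chi_r=b\chi$. It is unique up to a phase factor depending on $t$. With $\xi\wedge\eta=\xi_1\eta_2-\xi_2\eta_1$ we define
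\[
\mathsf e=\phi/\chi,\qquad q=\mathsf e\wedge\mathsf e_r,\qquad Q=\chi q=\phi\wedge\phi_r/\chi,\qquad u=(\ii\chi_t+\Delta\chi)/\chi ,
\]
and regard $Q$ as a radial vector field. For radial functions $f$ we set
\[
(If)(r)=\int_r^\infty f(r')\,\frac{dr'}{r'},\qquad\Lambda f=-f+4I(\sigma f).
\]
\end{defn}

\begin{lem}\label{lem:hardy}
The operator $I$ is bounded on the radial functions in $L^2(\R^3)$ and in $H^1(\R^3)$. For $k\ge2$ it is bounded from $\{f\in H^k(\R^3)\text{ radial};\,f(0)=0\}$ to $H^k(\R^3)$. It maps radial Schwartz functions with $f(0)=0$ continuously to Schwartz functions.
\end{lem}

\begin{proof}
We have $If(x)=\int_1^\infty f(\theta x)\,d\theta/\theta$. If $f(0)=0$, we also have $If(x)=\mathrm{const}-\int_0^1f(\theta x)\,d\theta/\theta$. The $L^2$-norm of $\partial^\alpha[f(\theta\,\cdot)]$ is $\theta^{|\alpha|-3/2}\|\partial^\alpha f\|$. Apply Minkowski's inequality to the first formula if $|\alpha|\le1$ and to the second if $|\alpha|\ge2$. Rapid decay is read off from the first formula.
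\end{proof}

\begin{lem}\label{lem:frame}
Let $\mathsf e^\perp=(-\bar{\mathsf e}_2,\bar{\mathsf e}_1)$, and let $\mathsf E\in SU(2)$ have the columns $\mathsf e,\mathsf e^\perp$. Put
\[
A=v-u+|q|^2,\quad P=q_r+2\Big(b+\frac1r\Big)q,\quad
\mathsf U=\begin{pmatrix}0&-\bar q\\ q&0\end{pmatrix},\quad
\mathsf V=\begin{pmatrix}-\ii A&\ii\bar P\\ \ii P&\ii A\end{pmatrix}.
\]
Then $\mathsf E_r=\mathsf E\mathsf U$. Equation \eqref{eq:one} holds if and only if $A$ is real and $\mathsf E_t=\mathsf E\mathsf V$. For real $A$, the compatibility condition $\mathsf U_t+\mathsf V\mathsf U=\mathsf V_r+\mathsf U\mathsf V$ is equivalent to
\begin{equation}\label{eq:compat}
\ii Q_t+\Delta Q=(u-2b_r+2A)Q,\qquad A_r=-(|q|^2)_r-\frac{4\sigma}r|q|^2 .
\end{equation}
\end{lem}

\begin{proof}
From $|\mathsf e|=1$ and $\bar{\mathsf e}\cdot\mathsf e_r=0$ we get $\mathsf e_r=q\mathsf e^\perp$ and $\mathsf e^\perp_r=-\bar q\mathsf e$. Hence
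\[
\Delta\phi=(\Delta\chi-|q|^2\chi)\,\mathsf e+\chi P\,\mathsf e^\perp ,
\]
and \eqref{eq:one} means $\mathsf e_t=-\ii A\mathsf e+\ii P\mathsf e^\perp$. Since $|\mathsf e|=1$, this forces $A$ to be real, and it implies $\mathsf e^\perp_t=\ii\bar P\mathsf e+\ii A\mathsf e^\perp$.

The entries of the compatibility condition are $q_t=\ii P_r-2\ii Aq$ and $A_r=-2\Re(\bar qP)$. The latter is the second equation in \eqref{eq:compat}. The former becomes the first one upon inserting
\[
\ii\chi_t=u\chi-\Delta\chi,\qquad \Delta Q=q\Delta\chi+\chi(P_r-2b_rq).\qedhere
\]
\end{proof}

Now let $v=0$, and suppose that $\sigma$ is bounded and $q=O(1/r)$ at infinity. By \eqref{eq:compat}, $A-\Lambda(|q|^2)$ depends only on $t$. Multiplying $\chi$ by $e^{\ii\vartheta(t)}$ adds $\vartheta'$ to $A$. Therefore we can and shall normalize $\chi$ by $A=\Lambda(|q|^2)$. Then
\begin{equation}\label{eq:U}
u=2|q|^2-4I(\sigma|q|^2),\qquad \ii Q_t+\Delta Q=UQ,\qquad U:=4I(\sigma|q|^2)-2b_r .
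\end{equation}
To find other solutions with the same density, we keep $\chi$ and replace $Q$ by $Q+Z$. This leads to the equation
\begin{equation}\label{eq:Z}
\ii Z_t+\Delta Z=UZ+2(Q+Z)\Lambda f,\qquad f=\frac{2\Re(\bar QZ)+|Z|^2}{n}.
\end{equation}
We write its right-hand side as $KZ+\mathcal N(Z)$, with the real-linear part
\begin{equation}\label{eq:K}
KZ=UZ+4Q\,\Lambda\big(\Re(\bar QZ)/n\big).
\end{equation}

\begin{thm}\label{thm:reconstruct}
Let $\phi$ solve \eqref{eq:one} with $v=0$ on a time interval $J$. Assume that $Q\in C^\infty(J;\mathcal S)$, that $\sigma$ is bounded, and that $\mathsf E$, $b$, $1/\chi$ and their derivatives grow at most polynomially in $x$, locally uniformly in $t$. Let $Z\in C^\infty(J;\mathcal S)$ be a radial field solving \eqref{eq:Z}, and put
\[
V=\Lambda f-f\in C^\infty(J;\mathcal S).
\]
Then there is a radial function $h$ with values in $SU(2)$ such that $h-1\in C^\infty(J;\mathcal S)$ and $\phi^\sharp=h\phi$ solves \eqref{eq:one} with $v=V$. Moreover,
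\[
|\phi^\sharp|^2=n,\qquad\phi^\sharp\wedge\phi^\sharp_r=\chi(Q+Z),\qquad\|h(t,r)-1\|\le\int_r^\infty|Z/\chi|\,dr' .
\]
\end{thm}

\begin{proof}
Since $f(t,0)=0$, Lemma \ref{lem:hardy} gives the regularity of $V$. Put $q^\sharp=q+Z/\chi$ and $A^\sharp=A+\Lambda f$, and define $\mathsf U^\sharp,\mathsf V^\sharp$ accordingly. We have $f=|q^\sharp|^2-|q|^2$. By \eqref{eq:U} and \eqref{eq:Z}, the new quantities satisfy \eqref{eq:compat}, and $A^\sharp=V-u+|q^\sharp|^2$.

Let $h$ solve
\[
h_r=h\,\mathsf E(\mathsf U^\sharp-\mathsf U)\mathsf E^{-1},\qquad h\to1\quad(r\to\infty).
\]
The coefficient takes values in $\mathfrak{su}(2)$, is odd in $r$, is of Schwartz class, and has norm $|Z/\chi|$. Thus $h$ is even in $r$ and has the stated regularity and bound.

The matrix $\mathsf E^\sharp=h\mathsf E$ satisfies $\mathsf E^\sharp_r=\mathsf E^\sharp\mathsf U^\sharp$. Consider
\[
\mathsf D:=\mathsf E^\sharp_t-\mathsf E^\sharp\mathsf V^\sharp=h_t\mathsf E+h\mathsf E(\mathsf V-\mathsf V^\sharp).
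\]
The compatibility condition gives $\mathsf D_r=\mathsf D\mathsf U^\sharp$, so $\|\mathsf D\|$ does not depend on $r$. Since $\mathsf D\to0$ as $r\to\infty$, we obtain $\mathsf D=0$. Now Lemma \ref{lem:frame} applies to $\phi^\sharp=\chi h\mathsf e$.
\end{proof}

\section{An Unstable Stationary State}\label{sec:unstable}

In this section time is called $s$. Let $w(r)=\sin(r)/r$, so that $-\Delta w=w$. For $a>0$ the pair
\[
\psi=\big(1,\ a\,e^{-\ii s}w\big)
\]
solves \eqref{eq:one} with $v=0$. We mark its quantities from Section \ref{sec:frame} by an asterisk. We have $n_*=1+a^2w^2$ and $\chi_*=\sqrt{n_*}$. This choice of $\chi_*$ is normalized, because $u_*=\Delta\chi_*/\chi_*$ and $q_*$ vanish at infinity. The field $Q$ equals $e^{-\ii s}Q_*$ with $Q_*=aw_r/\chi_*$. The function $\sigma_*$ is bounded, and $Q_*$ and $U_*$ tend to zero at infinity.

After the substitution $Z=e^{-\ii s}Y$, the linear part of \eqref{eq:Z} becomes $Y'=LY$ with
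\begin{equation}\label{eq:L}
L=\ii(\Delta+1)-\ii K_*,\qquad K_*Y=U_*Y+4Q_*\Lambda_*\big(Q_*\Re Y/n_*\big).
\end{equation}
By Lemma \ref{lem:hardy}, $K_*$ is bounded on $X$. Hence $L$ generates a $C_0$-group.

\subsection{A Growing Mode}

Put $\lambda=\frac12$ and $\gamma(E)=E/(E^2+\lambda^2)$. We first look for a potential $e^{\lambda s}W$ to which the density does not respond in first order.

\begin{lem}\label{lem:W}
There are $a>0$ and a real, radial $W\ne0$ in $\dot H^1+H^{-1}$ with
\begin{equation}\label{eq:W}
\gamma(-\Delta)W+a^2w\,\gamma(-\Delta-1)(wW)=0 .
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal W$ be the real radial part of $(1-\Delta)\dot H^1(\R^3)$. It is a Hilbert space under $\|W\|_{\mathcal W}^2=\langle W,\gamma(-\Delta)W\rangle$, and it is contained in $\dot H^1+H^{-1}$. By Hardy's inequality, $W\mapsto wW$ is bounded from $\mathcal W$ to $H^{-1}$. Thus
\[
\mathfrak b(W)=\langle wW,\gamma(-\Delta-1)wW\rangle
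\]
is a bounded quadratic form on $\mathcal W$. Write $\mathfrak b=\mathfrak b_+-\mathfrak b_-$ according to the sign of $\gamma$. With the Fourier projection $\Pi$ onto the unit ball, we have
\[
\mathfrak b_-(W)\le\lambda^{-2}\|\Pi(wW)\|\,\|\Pi(\Delta+1)(wW)\|,\qquad
(\Delta+1)(wW)=\operatorname{div}(w\nabla W)+\nabla w\cdot\nabla W .
\]
The map $W\mapsto\nabla W$ is bounded from $\mathcal W$ to $H^{-2}$. Multiplication by $w$ or by $\nabla w$ is compact from $H^{-2}$ to $H^{-3}$. Hence $\mathfrak b_-$ tends to zero along weakly null sequences, and $\mathfrak b$ is weakly sequentially lower semicontinuous.

Next, $\mathfrak b$ takes negative values. Let $W_R=\cos(r/2)\,\eta(r/R)$ with a real $\eta\ne0$ in $C_c^\infty(1,2)$. Then
\[
r\,wW_R=\tfrac12\big(\sin(3r/2)+\sin(r/2)\big)\,\eta(r/R).
\]
Multiplication by $r$ turns the radial Laplacian into $\partial_r^2$ on odd functions. By Plancherel's theorem, $\mathfrak b(W_R)/R$ therefore converges, as $R\to\infty$, to a positive multiple of
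\[
\gamma(\tfrac54)+\gamma(-\tfrac34)=\tfrac{20}{29}-\tfrac{12}{13}<0 .
\]
Consequently, $\mathfrak b$ attains a negative minimum $-a^{-2}$ on the unit ball of $\mathcal W$, at some $W$ of norm one. The Euler--Lagrange equation is \eqref{eq:W}.
\end{proof}

From now on $a$ is the number given by Lemma \ref{lem:W}.

\begin{thm}\label{thm:eigen}
The number $\lambda=\frac12$ is an eigenvalue of $L$.
\end{thm}

\begin{proof}
Define
\[
D_1=(\Delta+\ii\lambda)^{-1}W\in\dot H^1,\qquad D_2=(\Delta+1+\ii\lambda)^{-1}(awW)\in H^1 .
\]
Then $\delta\psi=e^{\lambda s}(D_1,e^{-\ii s}D_2)$ solves $(\ii\partial_s+\Delta)\delta\psi=e^{\lambda s}W\psi$. Equation \eqref{eq:W} says that
\begin{equation}\label{eq:dn}
\Re(D_1+awD_2)=0 ,
\end{equation}
i.e., that the first variation of the density vanishes. The equations for $D_1$ and $D_2$ give
\[
n_*W=\Re\big[(\Delta+\ii\lambda)D_1+aw(\Delta+1+\ii\lambda)D_2\big].
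\]
By \eqref{eq:dn}, the second derivatives on the right-hand side cancel. So $W\in H^j_{\mathrm{loc}}$ implies $D_1,D_2\in H^{j+2}_{\mathrm{loc}}$, and this implies $W\in H^{j+1}_{\mathrm{loc}}$. Hence $W,D_1,D_2$ are smooth.

By the continuity equation, the first variation of the radial current $\Im(\bar\psi\cdot\psi_r)$ is divergence free. Being smooth at the origin, it vanishes. Thus $\mathsf e_\epsilon=(\psi+\epsilon\,\delta\psi)/\chi_*$ satisfies $|\mathsf e_\epsilon|=1$ and $\bar{\mathsf e}_\epsilon\cdot\partial_r\mathsf e_\epsilon=0$ up to $O(\epsilon^2)$. To the same accuracy, $\chi_*\mathsf e_\epsilon$ solves \eqref{eq:one} with $v=\epsilon e^{\lambda s}W$. The proof of Lemma \ref{lem:frame} uses only these relations and their derivatives. Therefore \eqref{eq:compat} holds up to $O(\epsilon^2)$, with $\chi_*$ unchanged.

The first variation of $Q$ is $e^{\lambda s}e^{-\ii s}Y_*$ with
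\[
Y_*=\big(aw_rD_1+\partial_rD_2-aw\,\partial_rD_1\big)/\chi_* .
\]
By Hardy's inequality, $Y_*\in X$. The first variations of $|q|^2$ and $A$ are $e^{\lambda s}f$ and $e^{\lambda s}(W+f)$, where $f=2Q_*\Re Y_*/n_*\in L^2$. By the second equation in \eqref{eq:compat}, $W+f-\Lambda_*f$ is constant. It lies in $L^6+H^{-1}$, so it is zero. The first equation in \eqref{eq:compat} now reads $\lambda Y_*=LY_*$. Finally, $Y_*=0$ would give $f=0$ and hence $W=0$.
\end{proof}

\subsection{The Spectrum in the Right Half-Plane}

\begin{thm}\label{thm:spectrum}
The operator $L$ satisfies the assumptions of Theorem \ref{thm:weights}.
\end{thm}

\begin{proof}
Fix $\delta>0$ and let $\Re\lambda\ge\delta$. On the complexification of $X$, the resolvent $R_0(\lambda)$ of the skew-selfadjoint operator $\ii(\Delta+1)$ is the direct sum of the operators $(\lambda\mp\ii(\Delta+1))^{-1}$. Its norm is at most $1/\delta$.

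Put $M=-\ii K_*$. Since $U_*$ and $Q_*$ vanish at infinity, $M$ is the norm limit of $1_{r<R}M1_{r<R}$ as $R\to\infty$. Hence $MR_0(\lambda)$ is compact. By \eqref{eq:agmon}, $\|MR_0(\lambda)M\|\to0$ as $|\lambda|\to\infty$ in the half-plane. Thus $\|(MR_0(\lambda))^2\|\le\frac12$ for large $|\lambda|$, and
\[
(\lambda-L)^{-1}=R_0(\lambda)\big(1-MR_0(\lambda)\big)^{-1}
\]
is bounded there. By the analytic Fredholm theorem, the remaining spectrum in the half-plane consists of finitely many eigenvalues. Theorem \ref{thm:eigen} gives $\omega\ge\frac12$.
\end{proof}

\section{The Reference Solution}\label{sec:ref}

We now construct a smooth solution of the free equation which looks like $\psi$ in the variables $s=-1/t$ and $y=x/t$. A bound by $t^{-o(1)}$ means a bound by $C_\epsilon t^{-\epsilon}$ for every $\epsilon>0$. Bounds by $e^{o(1/t)}$ are understood analogously. Such bounds are uniform in $x$. We put $\ell=(t+|x|^2)^{1/2}$.

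\subsection{Two Free Orbitals}

\begin{thm}\label{thm:orbitals}
There are $T_0\in(0,1)$, a smooth function $F:(0,\infty)\to(0,\infty)$ and radial solutions $\phi_1,\phi_2$ of $\ii\phi_t+\Delta\phi=0$ with the following properties.
\begin{enumerate}[(a)]
\item All derivatives of $F$ vanish at $0$. The function $F(r)/r^4$ is non-decreasing on $(0,1]$, we have $F(r)=r^{-2}$ for $r\ge2$, and $\log(1/F(r))=O(\log^2r)$ as $r\to0$. Moreover, $\phi_1(0,x)=F(|x|)$ and $\phi_2(0,\cdot)\in C_c^\infty(\R^3)$.
\item For $0<t\le T_0$, $x\in\R^3$ and $|\alpha|\le2$ we have
\[
F(\ell)\le t^{-o(1)}|\phi_1(t,x)|,\qquad|\partial^\alpha\phi_1(t,x)|\le t^{-o(1)}\ell^{-|\alpha|}F(\ell).
\]
\item For $0<t\le T_0$, $|y|\le1/t$ and $|\alpha|\le2$ we have
\[
\Big|\partial_y^\alpha\Big[e^{-\ii t|y|^2/4}\phi_2(t,ty)-a\,e^{\ii/t}\phi_1(t,0)\,w(|y|)\Big]\Big|\le t^{-o(1)}(t+t|y|)F(\sqrt t).
\]
\end{enumerate}
\end{thm}

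\begin{proof}
We take for $F$ a power of $r$ whose exponent tends to infinity very slowly as $r\to0$.

\emph{Step 1: the profile.} Fix a smooth non-decreasing $\eta:[0,1]\to[0,1]$ which equals $0$ near $0$ and $1$ near $1$. Given numbers $1\le d_4\le d_5\le\dots$, put $p_4=1$ and $p_{j+1}=p_j+d_j$. Define
\[
m(p)=4\quad(p\le1),\qquad m(p)=j+\eta\big((p-p_j)/d_j\big)\quad(p_j\le p\le p_{j+1}).
\]
For $r\le1$ let
\[
F(r)=\exp\Big(-\int_0^{\log(1/r)}m(p)\,dp\Big),\qquad\mu(r)=m(\log(1/r))=rF'(r)/F(r).
\]
Continue $F$ in a fixed way to a smooth positive function which equals $r^{-2}$ for $r\ge2$. Then $F$ has the properties in (a). Let $\phi_1(t)=e^{\ii t\Delta}F(|\cdot|)$.

We say that $\ell$ has \emph{level} $j$ if $p_j\le\log(1/\ell)<p_{j+1}$. For such $\ell$ the function $F_\ell(\xi)=F(\ell|\xi|)/F(\ell)$ satisfies
\begin{equation}\label{eq:dom}
|\partial^\alpha F_\ell(\xi)|\le C_{\alpha,j}\,|\xi|^{\mu(\ell)-|\alpha|}\big(1+\big|\log|\xi|\big|\big)^{|\alpha|}.
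\end{equation}
For $\ell|\xi|\le1$ this holds because $m$ is monotone and has bounded derivatives. For $\ell|\xi|>1$ it follows from $F(\ell)\ge\ell^{\mu(\ell)}$. Here and below, constants with an index $j$ do not depend on the choice of the $d_i$.

\emph{Step 2: homogeneous solutions.} By Lemma \ref{lem:duhamel} and Sobolev's embedding, the free evolution is continuous from $H^4+S^{j+2}$ to $C([0,1];C^2(\{|\xi|\le1\}))$. Hence $P_\mu(\theta,\cdot)=e^{\ii\theta\Delta}|\xi|^\mu$ depends continuously on $\mu\in[j,j+1]$.

We claim that $P_\mu$ has no zeros for $\theta>0$. By homogeneity it suffices to consider $P_\mu(1,r)=e^{\ii r^2/8}g(r)$, where $g\not\equiv0$ solves
\[
\Delta g+\frac{r^2}{16}g+\ii\Big(\frac\mu2+\frac34\Big)g=0,\qquad\text{so that}\qquad
\big(r^2\Im(\bar gg_r)\big)_r=-\Big(\frac\mu2+\frac34\Big)r^2|g|^2 .
\]
A zero at $r_0>0$ would force $g=0$ on $[0,r_0]$, and hence everywhere. A regular solution with $g(0)=0$ also vanishes identically. This proves the claim. By compactness,
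\[
|P_\mu(\theta,\xi)|\ge2c_j>0\qquad(\mu\in[j,j+1],\ \theta\ge0,\ \theta+|\xi|^2=1).
\]

\emph{Step 3: estimates for $\phi_1$.} Let $\ell=(t+|x|^2)^{1/2}$ have level $j\ge5$. By scaling,
\[
\phi_1(t,x)=F(\ell)\,(e^{\ii\theta\Delta}F_\ell)(\xi),\qquad\theta=t/\ell^2,\quad\xi=x/\ell .
\]
As $d_{j-1}\to\infty$, the difference $F_\ell-|\xi|^{\mu(\ell)}$ tends to zero in $C^\infty_{\mathrm{loc}}(\R^3\setminus\{0\})$, uniformly over all $\ell$ of level $j$. By \eqref{eq:dom} it then tends to zero in $H^4+S^{j+2}$. So there is a threshold $d_j^*$ such that $d_{j-1}\ge d_j^*$ implies
\begin{equation}\label{eq:level}
F(\ell)\le C_j|\phi_1(t,x)|,\qquad|\partial^\alpha\phi_1(t,x)|\le C_j\ell^{-|\alpha|}F(\ell)\qquad(|\alpha|\le2).
\end{equation}

\emph{Step 4: the second orbital.} The free evolution of a radial function $g$ is
\[
(e^{\ii t\Delta}g)(ty)=c\,t^{-3/2}e^{\ii t|y|^2/4}\int_0^\infty e^{\ii E/t}\,w(\sqrt E\,|y|)\,\sqrt E\,g(2\sqrt E)\,dE ,
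\]
with an absolute constant $c$. For $g=F$ this is an oscillatory integral. Put $F^\flat(E)=\sqrt E\,F(2\sqrt E)$ for $E>0$ and $F^\flat(E)=0$ for $E\le0$. Take $\kappa\in C_c^\infty(\R)$ with $\kappa=1$ near $0$. Define $\phi_2(0,\cdot)=g\in C_c^\infty(\R^3)$ by
\[
\sqrt E\,g(2\sqrt E)=a\,\kappa(E-1)F^\flat(E-1).
\]

Let $\sqrt t$ have level $j\ge5$. For $|\beta|\le1$ and $k\in S^0([0,\infty))$ consider
\[
J(\beta,k)=\int_0^\infty e^{\ii\Theta(\epsilon)}k(t\epsilon)\sqrt\epsilon\,F_{\sqrt t}(2\sqrt\epsilon)\,d\epsilon,\qquad
\Theta(\epsilon)=\epsilon+\beta\,\frac{\sqrt{1+t\epsilon}-1}{t}.
\]
Substituting $E=t\epsilon$ gives $\phi_1(t,0)=cF(\sqrt t)J(0,1)$. For $\phi_2$ we substitute $E=1+t\epsilon$ and write $w(|y|)$ as the mean of $e^{\ii y\cdot\nu}$ over $\nu\in\mathbb S^2$. This yields
\[
\partial_y^\alpha\big[e^{-\ii t|y|^2/4}\phi_2(t,ty)\big]=a\,e^{\ii/t}\,cF(\sqrt t)\,\frac1{4\pi}\int_{\mathbb S^2}(\ii\nu)^\alpha e^{\ii y\cdot\nu}J(t\,y\cdot\nu,k_\alpha)\,d\nu ,
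\]
where $k_\alpha(E)=\kappa(E)(1+E)^{|\alpha|/2}$.

We have $\frac12\le\Theta'\le\frac32$, and $\epsilon^i\Theta^{(i+1)}$ is bounded uniformly in $t$ and $\beta$ for every $i$. By \eqref{eq:dom}, the amplitude is bounded for $\epsilon\le1$ and is a symbol of order $j+2$ for $\epsilon\ge1$, with bounds depending only on $j$. Repeated integration by parts shows that $J$ is bounded by a constant $C_j$.

The same is true if the amplitude is multiplied by a symbol of order one with uniform bounds. Both $\partial_\beta\Theta$ and $(k_\alpha(t\epsilon)-1)/t$ are such symbols. Hence
\[
|J(\beta,k_\alpha)-J(0,1)|\le C_j(|\beta|+t)\qquad(|\alpha|\le2).
\]
This is (c) with $C_j$ in place of $t^{-o(1)}$.

\emph{Step 5: the choice of the $d_j$.} Choose the $d_j$ so that $d_{j-1}\ge\max\{d_j^*,\,j\log C_j\}$ for $j\ge5$, where $C_j$ is the larger of the constants from Steps 3 and 4. If some $\ell\ge\sqrt t$ has level $j$, then $C_j\le e^{p_j/j}\le t^{-1/(2j)}$. So the constants that occur at time $t$ are bounded by $t^{-o(1)}$. This proves (c), and it proves (b) for $\ell\le e^{-p_5}$.

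For $\ell>e^{-p_5}$ and small $T_0$, the point $x$ stays away from the origin. There (b) follows from $\phi_1(t)=F(|\cdot|)+O(t)$ in $S^{-2}$.
\end{proof}

From now on $\phi=(\phi_1,\phi_2)$ is this solution. The quantities of Section \ref{sec:frame} refer to it for $0<t\le T_0$, with $\chi$ normalized. With $z=\phi_2/\phi_1$ we have
\begin{equation}\label{eq:z}
n=|\phi_1|^2(1+|z|^2),\quad b=\frac{\partial_r\phi_1}{\phi_1}+\frac{\bar zz_r}{1+|z|^2},\quad Q=\frac{\phi_1^2z_r}{\chi},\quad|q|=\frac{|Q|}{\sqrt n}=\frac{|z_r|}{1+|z|^2}.
\end{equation}

\begin{lem}\label{lem:tame}
Every space-time derivative of the functions
\[
\jx^{-4}/n,\quad\jx^{-2}/\chi,\quad\mathsf E,\quad\sigma,\quad\jx^2U,\quad\jx^MQ\quad(M\in\mathbb N)
\]
is bounded by $e^{o(1/t)}$. In particular, Theorem \ref{thm:reconstruct} applies on $(0,T_0]$. For every $k\ge0$,
\begin{equation}\label{eq:Ktame}
\|\jx K(t)Z\|_k\le e^{o(1/t)}\|\jx^{-1}Z\|_k .
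\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:duhamel}, $\phi_1$ and its time derivatives are bounded in $S^{-2}$, and $\phi_2$ and its time derivatives are bounded in $\mathcal S$. By Theorem \ref{thm:orbitals}(a),(b), we have $1/|\phi_1|\le e^{o(1/t)}\jx^2$. Hence $z$ is bounded in $\mathcal S$, and $(\partial_r\phi_1/\phi_1)_r$ in $S^{-2}$, by $e^{o(1/t)}$. The same holds for their time derivatives.

The phase of $\chi$ at the origin obeys
\begin{equation}\label{eq:phase}
\partial_t\arg\chi(t,0)=\Re(\Delta\chi/\chi)(t,0)-u(t,0)=3\Re b_r(t,0)+4I(\sigma|q|^2)(t,0).
\end{equation}
The bounds now follow from \eqref{eq:U}, \eqref{eq:z} and Lemma \ref{lem:hardy}. For \eqref{eq:Ktame}, note that $\Re(\bar QZ)/n$ vanishes at the origin when $k\ge2$, so that Lemma \ref{lem:hardy} applies to it.
\end{proof}

\subsection{The Limit $t\to0$}

Let $\Phi(t)=1/t+\arg(\phi_1^2/\chi)(t,0)$, with a continuous branch of the argument. Define unitary operators on $X$ by
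\[
(\mathcal U_tY)(x)=t^{-3/2}e^{\ii\Phi(t)}e^{\ii|x|^2/(4t)}Y(x/t).
\]
Up to the phase $\Phi$, this is the pseudo-conformal transformation.

\begin{thm}\label{thm:limit}
Let $s=-1/t$ and $Z(t)=\mathcal U_tY(s)$. Then the equation $\ii Z_t+\Delta Z=KZ+G$ is equivalent to
\[
Y'=(L+B(s))Y-\ii t^2\,\mathcal U_t^{-1}G ,
\]
where $B$ is a strongly continuous family of bounded operators on $X$ with $\|B(s)\|\to0$ as $s\to-\infty$.
\end{thm}

\begin{proof}
A direct computation gives the equation with
\[
B=-\ii(\Phi_s+1)-\ii(\tilde K-K_*),\qquad\tilde K=t^2\,\mathcal U_t^{-1}K\,\mathcal U_t .
\]
From now on $y$ denotes the radial variable $|x|/t$. The operator $I$ commutes with dilations. Hence $\tilde K$ is given by \eqref{eq:K} with the coefficients
\[
\tilde U=t^2U,\qquad\tilde\sigma=\sigma,\qquad\tilde n=\frac n{|\phi_1(t,0)|^2},\qquad\tilde Q=\frac{t\,e^{-\ii\Phi}e^{-\ii ty^2/4}\,Q}{|\phi_1(t,0)|},
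\]
regarded as functions of $y$. Put $R=t^{-1/10}$.

\emph{The region $y\le R$.} By Theorem \ref{thm:orbitals}(b), $\phi_1/\phi_1(t,0)=1+O(t^{1/3})$ in $C^2$ with respect to $y$. Together with Theorem \ref{thm:orbitals}(c), this gives
\begin{equation}\label{eq:inner}
e^{-\ii/t}z=aw+O(t^{1/3})\qquad\text{in }C^2([0,R]).
\end{equation}
By \eqref{eq:z}, $tb=b_*+O(t^{1/3})$ in $C^1([0,R])$. Integration yields $\chi/\chi(t,0)=\chi_*/\chi_*(0)+O(t^{1/5})$. Therefore $\tilde n-n_*$, $\tilde\sigma-\sigma_*$ and $\tilde Q-Q_*$ are $O(t^{1/5})$ on $[0,R]$. Since $z_y$ vanishes at $y=0$, we also have
\begin{equation}\label{eq:inner2}
\big|\tilde\sigma\,t^2|q|^2-\sigma_*|q_*|^2\big|\le Ct^{1/5}\min\{y,1\}\qquad(y\le R).
\end{equation}

\emph{Global bounds.} We claim that for all $y$
\begin{equation}\label{eq:outer}
|z|\le t^{-o(1)},\qquad|z_y|+|z_{yy}|\le t^{-o(1)}\langle y\rangle^{-1}\jx^{-2}.
\end{equation}
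For $|x|\ge1$ this holds because $z$ satisfies Schwartz bounds there, uniformly in $t$. For $|x|\le1$ we have $F(\sqrt t)/F(\ell)\le Ct^2/\ell^4$. So Theorem \ref{thm:orbitals}(b),(c) bounds $z$, $z_y$ and $z_{yy}$ by
\[
t^{-o(1)}\,t^2\ell^{-4}\big(\langle y\rangle^{-1}+t+|x|\big)\le t^{-o(1)}\langle y\rangle^{-1}.
\]
In the last step we used $t(t+|x|)^2\le C\ell^4$. From \eqref{eq:outer}, \eqref{eq:z} and Theorem \ref{thm:orbitals}(a),(b) we obtain
\begin{equation}\label{eq:outer2}
|\tilde\sigma|\le t^{-o(1)},\qquad\frac{|\tilde Q|}{\sqrt{\tilde n}}=t|q|\le\frac{t^{-o(1)}}{\langle y\rangle\jx^2},\qquad\frac{\sqrt{\tilde n(y)}}{\sqrt{\tilde n(y')}}\le t^{-o(1)}\langle ty'\rangle^2\quad(y\le y').
\end{equation}
Moreover, $t^2|b_r|\le t^{1/10-o(1)}$ for $y\ge R$.

\emph{Convergence of $\tilde K$.} These estimates show that $t^2b_r\to\partial_yb_*$ and $t^2I(\sigma|q|^2)\to I(\sigma_*|q_*|^2)$ uniformly. Hence $\tilde U\to U_*$ uniformly. The term $-4\tilde Q\Re(\overline{\tilde Q}Y)/\tilde n$ converges in operator norm for the same reason. The remaining term is
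\[
16\,\tilde Q(y)\int_y^\infty\frac{\tilde\sigma\,\Re(\overline{\tilde Q}Y)}{\tilde n}(y')\,\frac{dy'}{y'} .
\]
By \eqref{eq:outer2}, the part with $y'>R$ is bounded pointwise by $t^{1/10-o(1)}I(|Y|)$. The corresponding part of $K_*Y$ is bounded by $CR^{-1}I(|Y|)$. The parts with $y\le y'\le R$ differ by at most $Ct^{1/5}I(|Y|)$. Since $I$ is bounded on $L^2$, we conclude that $\|\tilde K-K_*\|\to0$.

\emph{Convergence of $\Phi_s$.} We have
\[
\Phi_s+1=2t^2\Re(\Delta\phi_1/\phi_1)(t,0)-t^2\partial_t\arg\chi(t,0).
\]
The first term is at most $t^{1-o(1)}$ in modulus. By \eqref{eq:phase},
\[
t^2\partial_t\arg\chi(t,0)\to3\,\partial_yb_*(0)+4I(\sigma_*|q_*|^2)(0).
\]
This limit is zero, by \eqref{eq:phase} for the stationary state, whose $\chi_*$ does not depend on time.
\end{proof}

\section{Non-Uniqueness}\label{sec:non}

By Theorems \ref{thm:spectrum} and \ref{thm:limit}, we may apply Theorem \ref{thm:weights} to $L$ and $B$. We fix $\omega,\rho_\pm,s_0$ accordingly and decrease $T_0$ so that $-1/T_0<s_0$. For a field $Z$ on $(0,T]$, the statement $Z\in H_{\rho,0}$ will mean that $s\mapsto\mathcal U_t^{-1}Z(t)$, extended by zero, belongs to $H_{\rho,0}$. It implies $\|Z\|_{L^2(0,t;X)}\le Ce^{-\rho/t}$.

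\subsection{The Linear Equation}

Theorem \ref{thm:weights} only gives information in $L^2$. The next lemma shows that higher norms cost an arbitrarily small part of the exponent.

\begin{lem}\label{lem:boot}
Let $k\in\mathbb N$ and $0<\rho'<\rho$. Let $Z$ solve $\ii Z_t+\Delta Z=KZ+G$ on $(0,T_0]$, and assume that
\[
\|Z\|_{L^2(0,t;X)}\le e^{-\rho/t},\qquad\|G(t)\|_k\le e^{-\rho/t}\qquad(0<t\le T_0).
\]
Then $Z\in C((0,T_0];\Sigma^k)$ and $\|Z(t)\|_k\le Ce^{-\rho'/t}$, where $C$ depends only on $k,\rho,\rho'$.
\end{lem}

\begin{proof}
Since $\liminf_{t\to0}\|Z(t)\|=0$, we have $Z=\mathcal G(KZ)+\mathcal GG$. Put $\epsilon=(\rho-\rho')/(k+1)$. We show by induction that
\[
\|\jx^{-1}Z\|_{L^2(0,t;\Sigma^j)}\le Ce^{-(\rho-j\epsilon)/t}\qquad(0\le j\le k).
\]
The case $j=0$ holds by assumption. Assume the bound for $j$. Split $(0,t)$ into intervals on which the reciprocal of time varies by one. Then \eqref{eq:Ktame} gives
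\[
\|\jx KZ\|_{L^2(0,t;\Sigma^j)}\le Ce^{-(\rho-(j+1)\epsilon)/t}.
\]
If $j<k$, the bound for $j+1$ follows from Lemma \ref{lem:duhamel}; we use its second inequality for $\mathcal G(KZ)$ and its first one for $\mathcal GG$. If $j=k$, the first inequality gives the assertion.
\end{proof}

We record two consequences.

First, Theorem \ref{thm:weights}(b) provides a solution $Z^{\mathrm{lin}}$ of $\ii Z_t+\Delta Z=KZ$ on $(0,T_0]$ which lies in $H_{\rho_-,0}$, but none of whose restrictions to an interval $(0,\epsilon]$ lies in $H_{\rho_+,0}$. By Lemma \ref{lem:boot},
\begin{equation}\label{eq:Zlin}
e^{7\omega/(8t)}\|Z^{\mathrm{lin}}(t)\|_k\to0\qquad(t\to0)\quad\text{for every }k .
\end{equation}

Second, let $T\le T_0$ and $\|G(t)\|_k\le e^{-13\omega/(8t)}$ on $(0,T]$, and extend $G$ by zero. As $\frac{13}8\omega>\rho_+$, Theorem \ref{thm:weights}(a) provides a solution $\mathcal RG$ of $\ii Z_t+\Delta Z=KZ+G$. The operator $\mathcal R$ is real-linear and causal. By Lemma \ref{lem:boot},
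\begin{equation}\label{eq:R}
\mathcal RG\in H_{\rho_+,0},\qquad\|\mathcal RG(t)\|_k\le C_ke^{-\omega/t},
\end{equation}
with $C_k$ independent of $T$.

\subsection{The Nonlinear Equation}

\begin{lem}\label{lem:nonlin}
Let $k\ge14$ and $S=\|Z\|_k+\|Z'\|_k$. Then
\begin{align*}
\|\mathcal N(Z)\|_k&\le e^{o(1/t)}\big(\|Z\|_{k-1}+\|Z\|_{k-1}^2\big)\|Z\|_k ,\\
\|\mathcal N(Z)-\mathcal N(Z')\|_k&\le e^{o(1/t)}(S+S^2)\|Z-Z'\|_k .
\end{align*}
\end{lem}

\begin{proof}
With $f_1=2\Re(\bar QZ)/n$ and $f_2=|Z|^2/n$ we have
\[
\mathcal N(Z)=2Q\Lambda f_2+2Z\Lambda(f_1+f_2).
\]
We use Lemma \ref{lem:tame}, Leibniz' rule and the bound $\|\jx^4\partial^\beta Z\|_\infty\le C\|Z\|_{|\beta|+6}$. For $j\in\{k-1,k\}$ they give
\[
\|f_1\|_{H^j}\le e^{o(1/t)}\|Z\|_j,\qquad\|f_2\|_{H^j}\le e^{o(1/t)}\|Z\|_{\lfloor j/2\rfloor+6}\|Z\|_j .
\]
Here $\lfloor j/2\rfloor+6\le k-1$. Both functions vanish at the origin, so by Lemma \ref{lem:hardy} the same bounds hold for $\Lambda f_1$ and $\Lambda f_2$. The first inequality now follows from the product estimate
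\[
\|gZ\|_k\le C\big(\|g\|_{H^k}\|Z\|_{k-1}+\|g\|_{H^{k-1}}\|Z\|_k\big).
\]
The second one follows from the same estimates for the underlying bilinear and trilinear maps.
\end{proof}

\begin{thm}\label{thm:family}
There are $T\in(0,T_0]$ and solutions $Z_\tau\in C^\infty((0,T];\mathcal S)$, $\tau\in[-1,1]$, of \eqref{eq:Z} with $Z_0=0$ and the following properties.
\begin{enumerate}[(a)]
\item Every Schwartz seminorm of every time derivative of $Z_\tau$ is $O(e^{-\omega/(2t)})$.
\item For $\tau\ne\tau'$ the fields $Z_\tau$ and $Z_{\tau'}$ do not agree on any interval $(0,\epsilon)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $k\ge14$. Let $\mathcal X^k_T$ be the Banach space of continuous functions on $(0,T]$, with values in the radial fields of $\Sigma^k$, for which the norm $\sup_te^{7\omega/(8t)}\|Z(t)\|_k$ is finite. Consider the fixed point problem
\begin{equation}\label{eq:fix}
Z=\tau Z^{\mathrm{lin}}+\mathcal R\mathcal N(Z).
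\end{equation}
For $Z,Z'$ in the unit ball of $\mathcal X_T^k$, Lemma \ref{lem:nonlin} gives
\[
\|\mathcal N(Z)(t)-\mathcal N(Z')(t)\|_k\le Ce^{-13\omega/(8t)}\|Z-Z'\|_{\mathcal X^k_T}.
\]
By \eqref{eq:R}, $\mathcal R\mathcal N$ is Lipschitz continuous on this ball with constant $Ce^{-\omega/(8T)}$, and it vanishes at $0$. In view of \eqref{eq:Zlin}, there is $T_k$ such that for all $T\le T_k$ and $|\tau|\le1$ the right-hand side of \eqref{eq:fix} is a strict contraction of the unit ball.

Put $T=T_{14}$, and let $Z_\tau$ be the fixed point for $k=14$. It solves \eqref{eq:Z}, and $Z_0=0$. For $k>14$ we may assume $T_k\le T$. By causality and uniqueness, $Z_\tau$ coincides on $(0,T_k]$ with the fixed point in $\mathcal X^k_{T_k}$.

On $[T_k,T]$ the coefficients are bounded. There, \eqref{eq:Z} is locally well-posed in $\Sigma^k$, by Lemmas \ref{lem:duhamel} and \ref{lem:nonlin} and \eqref{eq:Ktame}. The first inequality of Lemma \ref{lem:nonlin} is linear in $\|Z\|_k$. Hence Gronwall's lemma and induction on $k$ give $Z_\tau\in\mathcal X_T^k$ for all $k$. Time derivatives are computed from \eqref{eq:Z} and estimated by Lemma \ref{lem:tame}. This proves (a).

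By \eqref{eq:R} and \eqref{eq:fix}, we have $Z_\tau-Z_{\tau'}-(\tau-\tau')Z^{\mathrm{lin}}\in H_{\rho_+,0}$. No restriction of $Z^{\mathrm{lin}}$ to an interval $(0,\epsilon]$ lies in this space. This proves (b).
\end{proof}

\subsection{The Potentials}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:reconstruct} to $Z_\tau$. This gives potentials $V_\tau$, with $V_0=0$, and solutions $\phi^\tau=h_\tau\phi$ of \eqref{eq:one} on $(0,T]$ with $|\phi^\tau|=|\phi|$. By Theorem \ref{thm:family}(a) and Lemmas \ref{lem:hardy} and \ref{lem:tame}, all Schwartz seminorms of all time derivatives of $V_\tau$ are $O(e^{-\omega/(4t)})$. Moreover, $h_\tau\to1$ uniformly as $t\to0$.

For $t\le0$ put $V_\tau=0$ and $\phi^\tau=\phi$. Then $V_\tau\in C^\infty([-T,T];\mathcal S)$, and $\phi^\tau$ is continuous in $L^2$ at $t=0$. Therefore $\phi^\tau$ is the solution of \eqref{eq:one} with $v=V_\tau$ and initial value $\phi(-T)\in H^\infty$.

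We may multiply all $\phi^\tau$ by one constant and one constant unitary $2\times2$ matrix. This does not affect \eqref{eq:one}, and it changes $|\phi^\tau|^2$ by a fixed factor. In this way we obtain pairs $\hat\phi^\tau$ whose components both have $L^2$-norm one. Give the first component spin up and the second spin down. The Slater determinant $\Psi^\tau$ of these two orthonormal spin orbitals solves \eqref{eq:NB} with $v=V_\tau$ and $v_{\mathrm{int}}=0$. Neither its initial value $\Psi_0$ nor its density $|\hat\phi^\tau|^2$ depends on $\tau$. This proves (a).

By Theorem \ref{thm:orbitals}, $\phi_1(t,x)\ne0$ for $0\le t\le T$ unless $(t,x)=(0,0)$. Since $F$ is real, $\phi_1(-t,x)=\overline{\phi_1(t,x)}$. This proves (b).

Finally, suppose that $\nabla(V_\tau-V_{\tau'})=0$ on $(0,\epsilon)\times\R^3$. Both potentials vanish at infinity, so they agree there. Hence $\phi^\tau=\phi^{\tau'}$ on $(0,\epsilon)$. Since $\phi^\tau\wedge\phi^\tau_r=\chi(Q+Z_\tau)$, it follows that $Z_\tau=Z_{\tau'}$ on $(0,\epsilon)$. By Theorem \ref{thm:family}(b), $\tau=\tau'$. This proves (c).
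\end{proof}

\begin{rem}~
\begin{enumerate}[(a)]
\item The same potentials give a counterexample for any number $N\ge2$ of spinless bosons. Choose the constant and the unitary matrix so that $\hat\phi_1\perp\hat\phi_2$ and $\|\hat\phi_1\|^2+\|\hat\phi_2\|^2=N$, and take
\[
\Psi^\tau=N^{-1/2}\sum_{k=1,2}\|\hat\phi_k\|^{1-N}(\hat\phi_k^\tau)^{\otimes N}.
\]
\item The potentials $V_\tau$ vanish to infinite order at $t=0$, as Theorem \ref{thm:FLLS} requires. Taking $0$ as the initial time, we see that a single zero of the initial density can destroy uniqueness on arbitrarily short time intervals. This complements the short-time theorems of \cite{LLO1,LLO2,LLO3} for positive densities on the torus.
\item The reduction in Section \ref{sec:frame} uses radial symmetry and the absence of interaction. We do not know whether a similar example exists with Coulomb repulsion, or with a ground state as initial state.
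\end{enumerate}
\end{rem}

\end{document}
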